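\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{lmodern}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calN}{\mathcal N}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the critical limit theorems\\
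for the edge--triangle exponential random graph model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the limit theorems of
\citet{LSSX2026} for the edge density $Q$ of the edge--triangle exponential
random graph model within distance $O(n^{-1})$ of its critical point. These are
a Gaussian limit on the scale $n^{-2/3}$, with sharp Wasserstein rate
$n^{-1/3}$, a quartic limit on the scale $n^{-1/2}$ along one line of
perturbations, with rate $n^{-1/2}$, and the corresponding joint limits of
subgraph densities. The proof shows that the quartic rate is sharp as well.
We add a small independent Gaussian variable to $Q$. The density of the sum is
determined by the mean edge density of an auxiliary model that is not critical,
and an induction on small graphs gives this mean up to an error $O(n^{-2})$.
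\end{abstract}

\section{Introduction}\label{sec:intro}

An exponential random graph model (ERGM) is a Gibbs measure on graphs whose
energy is a linear combination of subgraph counts. This paper concerns the dense
model with two statistics, edges and triangles. Put $N=\binom n2$, and encode a
simple graph on $[n]=\{1,\ldots,n\}$ by its edge indicators $x\in\{0,1\}^N$. If
$S(x)$ and $T(x)$ count its edges and triangles, the model is
\begin{equation}\label{eq:model}
 \PP(X=x)\propto\exp\{H_n(x)\},\qquad H_n(x)=h_nS(x)+\frac{\alpha_n}nT(x).
\end{equation}
The quantity of interest is the edge density $Q=S(X)/N$.

For fixed $h_n=h$ and $\alpha_n=\alpha\ge0$, \citet{CD2013} reduced the limiting
free energy to a maximization over the edge density alone. \citet{RY2013} showed
that the maximizer jumps across a curve in the parameter plane. This curve ends at
\[
 \alpha_c=\frac{27}8,\qquad h_c=\log2-\frac32,
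\]
where the maximum is attained at $2/3$ and is degenerate. Away from the curve and
its endpoint, $Q$ has Gaussian fluctuations of order $n^{-1}$; see
\citet{BCM2024}, \citet{FLSZ2024} and \citet{Winstein2025}, and \citet{LLL2026}
for optimal rates in the subcritical region.

For the two-star model, \citet{MX2023} found a non-Gaussian critical limit on the
scale $n^{-1/2}$. \citet{BCM2024} conjectured a quartic limit on that scale for
\eqref{eq:model} at $(\alpha_c,h_c)$. \citet{LSSX2026} disproved the conjecture.
They showed that the fluctuations are Gaussian and of order $n^{-2/3}$, and that
quartic limits occur only along one line of perturbations of order $n^{-1}$.
\citet{MZ2026} extended both limits to general ferromagnetic ERGMs with a
degenerate maximum of any order, also in Kolmogorov distance.

Both proofs use Stein's method for exchangeable pairs. Most of their length goes
into expanding the drift of the pair. For this they condition on all but a few
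rows of the adjacency matrix, estimate covariances and higher cumulants of the
remaining rows, and compare interacting rows with independent ones.

We prove the three theorems of \citet{LSSX2026} without Stein's method and
without conditional row laws. No outside result is used. The argument has three
steps.

First, we add to $Q$ an independent Gaussian variable of order $n^{-1}$, which is
within the permitted error. Given that the sum equals $y$, the graph has the law
\eqref{eq:model} with the extra energy $-4N(Q-y)^2$. This term removes the
criticality. The logarithmic derivative of the density of the sum is $8N(q_y-y)$,
where $q_y$ is the conditional mean of $Q$. So there is only one number to compute.

Second, we compute $q_y$ up to $O(n^{-2})$. Under the conditional law, a product
of centered indicators of distinct edges has mean $O(n^{-2})$ as soon as the
edges cover at least four vertices. Indeed, resampling one edge expresses this
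mean through itself and the means for graphs with more vertices, so downward
induction applies. The only correlation left to compute is that of two adjacent
edges, and it solves a linear equation.

Third, we integrate the logarithmic derivative. This gives a pointwise estimate
for the density, from which the moments and the Wasserstein bounds follow in both
regimes at once.

Several ingredients have earlier sources. Adding an independent Gaussian variable
is the device of \citet{EN1978} for the Curie--Weiss model, and \citet{MN2015}
used it to obtain rates. There it makes the spins conditionally independent,
which does not happen here. The conditional law is a Gaussian ensemble in the
sense of \citet{Hetherington1987}, and the identity for the logarithmic
derivative is Tweedie's formula \citep{Efron2011}. Lemma~\ref{lem:field} follows
the approximate mean-field equations of \citet{Chatterjee2007} and
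\citet{CDey2010}. Bounds on products of centered edges in subcritical ERGMs appear
in \citet{GN2024} and \citet{FLSZ2024}. From \citet{LSSX2026} we take the
observation that $\alpha_c/4<1$ gives a contraction along a row, and the use of a
compactly supported test function for the lower bound. The contraction is special
to this model, and we do not recover the general results of \citet{MZ2026}.

\medskip\noindent\textbf{Notation.}
The logistic function is $\ell(t)=\ee^t/(1+\ee^t)$, and $\logit$ is its inverse.
We write $\norm\cdot_s$ for the $L^s(\PP)$ norm and
$\dW(U,V)=\sup|\E\psi(U)-\E\psi(V)|$ for the Wasserstein distance, the supremum
being over $1$-Lipschitz $\psi$. A graph $H$ has $v_H$ vertices and $e_H$ edges.
All estimates are for sufficiently large $n$. The positive constants $c,C$ and
those in $O(\cdot)$ may depend on the parameters $\lambda,\gamma$ below and on
any fixed graph under discussion, but not on $n$ or $y$.

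\medskip\noindent\textbf{Organization.}
The theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:proofs}
deduces them from two propositions and a lemma on densities. The correlation
estimates are stated in Section~\ref{sec:lemmas} and proved in
Section~\ref{sec:lemma-proofs}. Sections~\ref{sec:mean-proof}
and~\ref{sec:subgraph-proof} prove the propositions, and
Section~\ref{sec:density-proof} proves the lemma on densities.

\section{Main results}\label{sec:main}

Fix $\lambda,\gamma\in\R$. Throughout, $X$ has the law \eqref{eq:model} with
\[
 \alpha_n=\alpha_c+\frac\lambda n,\qquad h_n=h_c+\frac\gamma n,
\]
and we set
\[
 \tau=-\frac{11}{16}+\frac29\Bigl(\gamma+\frac49\lambda\Bigr),\qquad
 \theta=-\frac{57}{16}+\frac8{27}\lambda.
\]

\begin{theorem}\label{thm:gaussian}
Assume $\tau\ne0$. Let $a$ be the real cube root of $4\tau/9$, and put
\[
 c_2=-\frac{a^2}8+\frac4{27a}\Bigl(-\frac{81}{32}-\frac\gamma3
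      +\frac{4\lambda}{27}\Bigr),\qquad
 \sigma_a^2=\frac{16}{243a^2},\qquad
 u_n=\frac23+an^{-1/3}+c_2n^{-2/3}.
\]
Then
\[
 \E Q=u_n+O(n^{-1}),\qquad n^{4/3}\var(Q)=\sigma_a^2+O(n^{-1/3}).
\]
If $Z\sim\calN(0,\sigma_a^2)$ and $u$ is either $\E Q$ or $u_n$, then
\[
 cn^{-1/3}\le\dW\bigl(n^{2/3}(Q-u),Z\bigr)\le Cn^{-1/3}.
\]
\end{theorem}

The critical point itself has $\tau=-11/16$ and falls under this theorem. The
remaining perturbations form the line $\tau=0$, on which
$\lambda=\frac{1539}{128}+\frac{27}8\theta$ and $\gamma=-\frac94-\frac32\theta$.
Every real $\theta$ occurs.

\begin{theorem}\label{thm:quartic}
Assume $\tau=0$, and let $Z$ have density
\[
 \pi_\theta(z)\propto\exp\Bigl\{-\frac{81}{64}z^4+\frac{9\theta}8z^2\Bigr\}.
\]
Then
\[
 \E Q=\frac23+O(n^{-1}),\qquad n\var(Q)=\var(Z)+O(n^{-1/2}).
\]
If $u$ is either $\E Q$ or $2/3$, then
\begin{equation}\label{eq:quartic-rate}
 cn^{-1/2}\le\dW\bigl(\sqrt n(Q-u),Z\bigr)\le Cn^{-1/2}.
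\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems~2.1 and~2.2 of \citet{LSSX2026}. Error terms of
the above orders for the mean and variance also appear in \citet{MZ2026}. The
lower bound in \eqref{eq:quartic-rate} appears to be new. \citet{MZ2026} leave
open whether their non-Gaussian rate is optimal, and \eqref{eq:quartic-rate}
settles this in Wasserstein distance for the edge--triangle model with fixed
$\lambda,\gamma$.
\end{remark}

For a fixed simple graph $H$, possibly with isolated vertices, let $t_H$ be the
fraction of injections $V(H)\to[n]$ that send every edge of $H$ to an edge of $X$.
Put $\mu_H=e_H(2/3)^{e_H-1}$.

\begin{theorem}\label{thm:subgraphs}
Let $r=n^{2/3}$ if $\tau\ne0$ and $r=\sqrt n$ if $\tau=0$, and let $Z$ be as in
the corresponding theorem above. For any fixed simple graphs $H_1,\ldots,H_m$,
\[
 r^2\cov(t_{H_i},t_{H_j})\longrightarrow\mu_{H_i}\mu_{H_j}\var(Z),\qquad
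 \bigl(r(t_{H_j}-\E t_{H_j})\bigr)_{j=1}^m\Rightarrow(\mu_{H_j}Z)_{j=1}^m.
\]
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

Let $\zeta\sim\calN(0,1)$ be independent of $X$, and put
$\widetilde Q=Q+\zeta/\sqrt{8N}$. Its density is
$p(y)\propto\E\ee^{-4N(Q-y)^2}$, and the law of $X$ given $\widetilde Q=y$ is
\begin{equation}\label{eq:confined}
 \PP_y(X=x)\propto\exp\bigl\{H_n(x)-4N(S(x)/N-y)^2\bigr\}.
\end{equation}
Write $\E_y$ for expectation under $\PP_y$, and $q_y=\E_yQ$. Differentiating $p$
gives
\begin{equation}\label{eq:score}
 \frac{p'(y)}{p(y)}=8N(q_y-y).
\end{equation}

For $0<q<1$ and $\nu=q(1-q)$, define
\begin{equation}\label{eq:g}
 g_\alpha(q)=-2\alpha q^2+\frac{\alpha^2q^2\nu(2-3q)}{1-\alpha q\nu}
             +\frac{\alpha^2\nu^2(1-2q)}2
\end{equation}
and
\[
 \phi(q)=h_c+\alpha_cq^2-\logit q,\qquad
 \beta(q)=\gamma+\lambda q^2+g_{\alpha_c}(q),\qquad
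 \phi_n=\phi+\frac\beta n.
\]
Since $\alpha_cq\nu\le1/2$, the function $\beta$ is smooth on $[0,1]$.

\begin{proposition}\label{prop:mean}
Uniformly in $y\in[-1,2]$, we have $8(q_y-y)=\phi_n(q_y)+O(n^{-2})$.
\end{proposition}
We prove this in Section~\ref{sec:mean-proof}.

Here are the properties of $\phi_n$ that we need. We have $\phi(2/3)=0$ and
\begin{equation}\label{eq:phi-prime}
 \phi'(q)=-\frac{(3q-2)^2(3q+1)}{4q(1-q)},\qquad\text{so}\qquad
 \phi_n'(q)\le-9\Bigl(q-\frac23\Bigr)^2+\frac Cn.
\end{equation}
At $\alpha=\alpha_c$ and $q=2/3$, the three terms of \eqref{eq:g} have values
$-3,\,0,\,-\frac3{32}$ and derivatives $-9,\,-\frac{27}4,\,-\frac9{32}$. Hence
$\beta(2/3)=9\tau/2$ and $\beta'(2/3)=9\theta/2$, and for small $x$,
\begin{equation}\label{eq:phi-taylor}
 \phi_n\Bigl(\frac23+x\Bigr)=-\frac{81}8x^3-\frac{1215}{64}x^4
   +\frac{9(\tau+\theta x)}{2n}+O\Bigl(|x|^5+\frac{x^2}n\Bigr).
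\end{equation}

Given a scale $r\in\{n^{2/3},n^{1/2}\}$ and a deterministic center $u\to2/3$, put
\[
 \delta=\frac rn,\qquad
 b_n(w)=\frac Nr\,\phi_n\Bigl(u+\frac wr\Bigr)\quad\text{for }u+\frac wr\in(0,1).
\]
Integrating \eqref{eq:phi-prime} and using
$9\int_0^1(x+tz)^2\dd t\ge(x^2+z^2)/2$, we get, for $w\ne0$,
\begin{equation}\label{eq:secant}
 \frac{b_n(w)-b_n(0)}w\le-\frac N{r^2}
 \Bigl\{\frac{(u-2/3)^2}2+\frac{w^2}{2r^2}-\frac Cn\Bigr\}.
\end{equation}
The next lemma turns \eqref{eq:score} and Proposition~\ref{prop:mean} into limit
theorems. It is proved in Section~\ref{sec:density-proof}.

\begin{lemma}\label{lem:density}
Let $Z$ be one of the two limit variables of Section~\ref{sec:main}, let $\pi$ be
its density, and put $b=\pi'/\pi$. Suppose that there are constants
$\kappa\ne0$, $k\in\{2,4\}$ and $R>0$ such that
\begin{itemize}
\item[\textup{(A)}] $b_n(w)=b(w)+\delta\{\kappa w^k+O(1+|w|^{k-1})\}$ for
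 $|w|\le2\log n$;
\item[\textup{(B)}] $\sgn(w)\,b_n(w)\le-2$ for all $|w|\ge R$ in the domain of $b_n$.
\end{itemize}
Then
\[
 \E Q=u+O(n^{-1}),\qquad r^2\var(Q)=\var(Z)+O(\delta),\qquad
 \norm{Q-u}_4\le C/r,
\]
and $c\delta\le\dW(r(Q-u),Z)\le C\delta$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:gaussian}}

The center $u_n$ is an approximate zero of $\phi_n$, so $b_n$ is nearly linear.

\begin{proof}
Take $r=n^{2/3}$, so that $\delta=n^{-1/3}$, and any $u=u_n+O(n^{-1})$.
Substituting $\gamma=\frac92\tau+\frac{99}{32}-\frac49\lambda$ and
$\tau=\frac94a^3$ into the definition of $c_2$ gives
$c_2=-\frac58a^2+\frac{4\theta}{27a}$. Thus both brackets vanish in the following
consequence of \eqref{eq:phi-taylor}:
\[
 \phi_n(u)=\Bigl[-\frac{81}8a^3+\frac92\tau\Bigr]\delta^3
 +\Bigl[-\frac{243}8a^2c_2-\frac{1215}{64}a^4+\frac92\theta a\Bigr]\delta^4
 +O(\delta^5).
\]
Also $\phi_n'(u)=-\frac{243}8a^2\delta^2+O(\delta^3)$ and
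$\phi_n''(u)=-\frac{243}4a\delta+O(\delta^2)$, while $\phi_n'''$ is bounded near
$2/3$. Since $1/r=\delta^2$ and $N/r=(1-\delta^3)/(2\delta^4)$, Taylor's formula
at $u$ gives
\[
 b_n(w)=-\frac w{\sigma_a^2}+\delta\Bigl\{-\frac{243a}{16}w^2+O(1+|w|)\Bigr\},
 \qquad|w|\le2\log n.
\]
This is (A). Since $(u-2/3)^2\sim a^2\delta^2$ and $1/n=\delta^3$, the right side
of \eqref{eq:secant} is at most $-c$. Together with $b_n(0)=O(\delta)$, this
gives (B).

Lemma~\ref{lem:density} with $u=u_n$ now proves the theorem for that center. In
particular $\E Q=u_n+O(n^{-1})$, so the lemma also applies with $u=\E Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quartic}}

When $\tau=0$, the cubic and linear terms of \eqref{eq:phi-taylor} balance at
$x\asymp n^{-1/2}$.

\begin{proof}
Take $r=\sqrt n$, so that $\delta=1/r$, and any $u=2/3+O(n^{-1})$. Apply
\eqref{eq:phi-taylor} with $x=u-2/3+w/r=\delta(w+O(\delta))$. Since
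$N/r=(1-\delta^2)/(2\delta^3)$, we obtain
\[
 b_n(w)=-\frac{81}{16}w^3+\frac{9\theta}4w
 +\delta\Bigl\{-\frac{1215}{128}w^4+O(1+w^2)\Bigr\},\qquad|w|\le2\log n.
\]
The first two terms equal $\pi_\theta'(w)/\pi_\theta(w)$, so (A) holds. The right
side of \eqref{eq:secant} is at most $-Nn^{-2}(w^2/2-C)$, and $b_n(0)=O(\delta)$,
so (B) holds. Apply Lemma~\ref{lem:density} first with $u=2/3$ and then with
$u=\E Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:subgraphs}}

We replace $t_H$ by a power of $Q$ and linearize. The replacement is justified by
the following estimate, proved in Section~\ref{sec:subgraph-proof}.

\begin{proposition}\label{prop:subgraph}
For each fixed simple graph $H$, we have $\norm{t_H-Q^{e_H}}_2\le C/n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:subgraphs}]
Take $u=\E Q$. In both regimes $|u-2/3|\le C\delta$, $\norm{Q-u}_4\le C/r$ and
$1/r\le\delta$. The polynomial $\Lambda(t)=t^{e_H}-\mu_Ht$ has $\Lambda'(2/3)=0$,
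so
\[
 \norm{\Lambda(Q)-\Lambda(u)}_2
 \le C\bigl(\norm{Q-u}_4^2+\delta\norm{Q-u}_2\bigr)\le C\delta/r=C/n.
\]
By Proposition~\ref{prop:subgraph}, $t_H-\mu_HQ$ is therefore within $C/n$ of a
constant in $L^2$. Hence
\[
 \norm{r(t_H-\E t_H)-\mu_H\,r(Q-\E Q)}_2\le C\delta\longrightarrow0.
\]
Both claims follow, because $r(Q-\E Q)\Rightarrow Z$ and $r^2\var(Q)\to\var(Z)$.
\end{proof}

\section{Main technical lemmas}\label{sec:lemmas}

In Sections~\ref{sec:lemmas}--\ref{sec:subgraph-proof} we fix $y\in[-1,2]$ and
work under $\PP_y$, which is invariant under permutations of the vertices. Write
$(\alpha,h)=(\alpha_n,h_n)$, with $n$ so large that $0<\alpha\le7/2$, and put
\[
 q=q_y,\qquad\nu=q(1-q),\qquad Y_e=X_e-q.
\]
For $e=\{i,j\}$, also written $ij$, let $M_e=\sum_{k\notin e}X_{ik}X_{jk}$, and
let $L_e$ be the conditional probability of $X_e=1$ given the other edges. By
\eqref{eq:confined},
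\begin{equation}\label{eq:L}
 \logit L_e=h+\frac\alpha nM_e-\frac8N\Bigl(S-X_e+\frac12\Bigr)+8y.
\end{equation}
The right side is bounded, so $L_e$ and $q=\E_yL_e$ stay away from $0$ and $1$.
Substituting $X_f=q+Y_f$ gives $L_e=\ell(\eta+U_e)$, where
\begin{equation}\label{eq:U}
 U_e=\frac\alpha n\sum_{k\notin e}\bigl(qY_{ik}+qY_{jk}+Y_{ik}Y_{jk}\bigr)
     -\frac8N\sum_{\{k,l\}\ne e}Y_{kl}
\end{equation}
and $\eta$ is a constant satisfying
\begin{equation}\label{eq:eta}
 \eta=h+\alpha q^2\Bigl(1-\frac2n\Bigr)-8(q-y)+O(n^{-2}).
\end{equation}

\begin{lemma}\label{lem:field}
We have $\E_yU_e^4=O(n^{-2})$.
\end{lemma}

We regard a set $G$ of pairs as a graph on the vertices that it covers, and write
$G-e$ for $G\setminus\{e\}$. Put
\[
 Y_G=\prod_{e\in G}Y_e,\qquad m(G)=\E_yY_G.
\]
The number $m(G)$ depends only on the isomorphism class of $G$. In the next two
lemmas this class is fixed.

\begin{lemma}\label{lem:crude}
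\textup{(i)} If $G$ is nonempty, then $m(G)=O(n^{-1})$.
\textup{(ii)} If $e_G\ge10$, then $m(G)=O(n^{-2})$.
\end{lemma}

Part (ii) serves only to start the induction in the main estimate.

\begin{lemma}\label{lem:sharp}
\textup{(i)} If $v_G\ge4$, then $m(G)=O(n^{-2})$.
\textup{(ii)} If $e\in G$, $d\in\{1,2,3\}$ and $v_G+d\ge5$, then
$\E_y[U_e^dY_{G-e}]=O(n^{-2})$.
\end{lemma}

\section{Proofs of the lemmas in Section~\ref{sec:lemmas}}\label{sec:lemma-proofs}

\subsection{Proof of Lemma~\ref{lem:field}}

We show that all the $L_e$ are close to $Q$. Then $Q$ nearly solves a fixed-point
equation, which the extra term in \eqref{eq:confined} has made stable.

\begin{proof}
Write $\xi\approx\xi'$ if $\norm{\xi-\xi'}_{L^4(\PP_y)}=O(n^{-1/2})$. Fix
$i\ne j$, let either $w_k=X_{jk}$ for all $k$ or $w_k=1$ for all $k$, and put
\[
 \Xi=\sum_{k\ne i,j}w_k(X_{ik}-L_{ik}).
\]
Let $\Xi_k$ be the value of $\Xi$ when $X_{ik}$ is set to $0$. By \eqref{eq:L},
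this changes each $L_{il}$ by $O(n^{-1})$, so $|\Xi-\Xi_k|\le C$. Since
$w_k\Xi_k^3$ does not depend on $X_{ik}$,
\[
 \E_y\Xi^4=\sum_{k\ne i,j}\E_y\bigl[w_k(X_{ik}-L_{ik})(\Xi^3-\Xi_k^3)\bigr]
 \le Cn(1+\E_y\Xi^2)\le Cn\bigl(1+(\E_y\Xi^4)^{1/2}\bigr).
\]
Hence $\Xi/n\approx0$. With $d_i$ the degree of $i$, this says that
\begin{equation}\label{eq:rows}
 \frac{M_{ij}}n\approx\frac1n\sum_{k\ne i,j}X_{jk}L_{ik},\qquad
 \frac{d_i}n\approx\frac1n\sum_{k\ne i}L_{ik}.
\end{equation}

Let $\Delta=\norm{L_{13}-L_{23}}_{L^4(\PP_y)}$. By \eqref{eq:L}, $\ell'\le1/4$
and \eqref{eq:rows},
\[
 |L_{13}-L_{23}|\le\frac\alpha{4n}|M_{13}-M_{23}|+O(n^{-2}),\qquad
 \frac{M_{13}-M_{23}}n\approx\frac1n\sum_{k\ge4}X_{3k}(L_{1k}-L_{2k}).
\]
By symmetry each $L_{1k}-L_{2k}$ has norm $\Delta$, so
$\Delta\le\alpha\Delta/4+Cn^{-1/2}$. Thus $L_e\approx L_f$ for adjacent edges,
and hence for all edges.

Now \eqref{eq:rows} gives $d_i/n\approx L_{12}$. Averaging over $i$ gives
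$Q\approx L_{12}$, and then $M_{ij}/n\approx L_{12}d_j/n\approx Q^2$. By
\eqref{eq:L},
\[
 Q\approx F(Q),\qquad F(t)=\ell\bigl(h+\alpha t^2-8(t-y)\bigr).
\]
Since $2\alpha<8$, the map $F:[0,1]\to[0,1]$ is decreasing. Its fixed point $t_0$
therefore satisfies $|Q-t_0|\le|Q-F(Q)|$. So $Q\approx t_0$, and consequently
$Q\approx q$. Finally,
\[
 U_e=\alpha\Bigl(\frac{M_e}n-q^2\Bigr)-8(Q-q)+O(n^{-1})\approx0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:crude}}

Given the other edges, the edges of $G$ are nearly independent. We expand their
density around the product measure.

\begin{proof}
If $e_G=1$, then $m(G)=0$, so assume $e_G\ge2$. Condition on all edges outside
$G$, and let $\E^\circ$ denote expectation when the $X_e$, $e\in G$, are instead
independent Bernoulli$(q)$ variables. Relative to this product law, the
conditional law has density $\ee^\Psi/\E^\circ\ee^\Psi$, where
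\[
 \Psi=\sum_{e\in G}\chi_eX_e+\Psi_1.
\]
Here $\Psi_1$ is a sum of $O(1)$ monomials of degree two or three with
coefficients $O(n^{-1})$, and $\chi_e$ is the value of $\logit L_e-\logit q$ when
all edges of $G$ are absent. Lemma~\ref{lem:field} and $q=\E_y\ell(\eta+U_e)$
give $\eta-\logit q=O(n^{-1/2})$, so $\chi_e=U_e+O(n^{-1/2})$. The maximum
$\Theta$ of $|\Psi|$ over $\{0,1\}^G$ therefore satisfies $\Theta\le C$ and
$\E_y\Theta^4=O(n^{-2})$. In particular $\E^\circ\ee^\Psi\ge c$.

Under $\E^\circ$, the product $Y_G$ is orthogonal to all polynomials of degree
less than $e_G$. Hence
\[
 \E^\circ[Y_G\ee^\Psi]=\E^\circ[Y_G\Psi_1]+O(\Theta^2)=O(n^{-1}+\Theta^2).
\]
If $e_G\ge10$, then $Y_G$ is orthogonal to $1+\Psi+\Psi^2/2+\Psi^3/6$, which has
degree at most nine, so $\E^\circ[Y_G\ee^\Psi]=O(\Theta^4)$. Divide by
$\E^\circ\ee^\Psi$ and take $\E_y$ to obtain (i) and (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sharp}}\label{sec:sharp-proof}

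We replace one factor of $Y_G$ by its conditional mean and expand. Apart from
negligible terms, this produces copies of $G$ and graphs with more vertices.

\begin{proof}
Taylor's formula gives
\begin{equation}\label{eq:L-taylor}
 L_e=\ell(\eta)+\sum_{d=1}^3\frac{\ell^{(d)}(\eta)}{d!}U_e^d+O(U_e^4).
\end{equation}
We have $\E_yU_e=O(n^{-1})$ by \eqref{eq:U} and Lemma~\ref{lem:crude}(i), and
$\E_yU_e^2=O(n^{-1})$ by Lemma~\ref{lem:field}. Hence
\begin{equation}\label{eq:ell-eta}
 \ell(\eta)=q+O(n^{-1}).
\end{equation}
If $e\in G$ and $e_G\ge2$, then $m(G-e)=O(n^{-1})$, and therefore
\begin{equation}\label{eq:recursion}
 m(G)=\E_y[(L_e-q)Y_{G-e}]
 =\sum_{d=1}^3\frac{\ell^{(d)}(\eta)}{d!}\,\E_y[U_e^dY_{G-e}]+O(n^{-2}).
\end{equation}

Now let $G$ be any graph containing $e=\{i,j\}$. By \eqref{eq:U}, $U_e$ is a
weighted sum of products $Y_B$, where the \emph{branch} $B$ is of one of the types
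\[
 \{ik\},\quad\{jk\},\quad\{ik,jk\},\quad\{kl\},\qquad\text{with weights}\qquad
 \frac{\alpha q}n,\quad\frac{\alpha q}n,\quad\frac\alpha n,\quad-\frac8N.
\]
Call $k$, and also $l$ in the last type, the \emph{indices} of $B$. Thus
$U_e^dY_{G-e}$ is a weighted sum of terms $Y_{B_1}\cdots Y_{B_d}Y_{G-e}$. A term
with $s$ indices, $d\le s\le2d$, has weight $O(n^{-s})$. Say that it has
\emph{defect} $D$ if its indices take exactly $s-D$ distinct values outside
$V(G)$. There are $O(n^{s-D})$ such terms, so the terms of defect $D$ have total
absolute weight $O(n^{-D})$. We make three observations.

\smallskip\noindent(a) \emph{The terms of defect at least two contribute
$O(n^{-2})$.} This holds because $|Y_f|\le1$.

\smallskip\noindent(b) \emph{The terms of defect one with $v_G+s\ge5$ contribute
$O(n^{-2})$ in expectation.} List the $v_G-2$ vertices of $G$ outside $e$ together
with the $s$ indices. The list has at least three entries. Defect one means that
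either two entries coincide or one index lies in $e$, and that there is no other
coincidence. So some vertex outside $e$ is listed exactly once, and an edge $f$ at
this vertex occurs exactly once in the product. Repeated edges can be removed with
\begin{equation}\label{eq:square}
 Y_{f'}^2=\nu+(1-2q)Y_{f'}.
\end{equation}
The term is then a bounded linear combination of products $Y_{G'}$ with $f\in G'$.
Its mean is $O(n^{-1})$ by Lemma~\ref{lem:crude}(i).

\smallskip\noindent(c) \emph{A term of defect zero equals $Y_{G'}$ for a graph
$G'$ with $v_{G'}\ge v_G+d-1$.} Indeed, no edge is repeated. Besides the $v_G-2$
vertices of $G$ outside $e$, the graph $G'$ contains at least two vertices from
$B_1$ and at least one more from each further branch.

\smallskip
By (c), a term of defect zero has $v_{G'}>v_G$ unless $d=1$, the branch is a
single edge, and each endpoint of $e$ outside the branch is a leaf of $G$. In that
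case $G'$ is isomorphic to $G$. The total weight $\omega$ of these exceptional
terms is
\[
 0,\qquad\alpha q\Bigl(1-\frac{v_G}n\Bigr),\qquad\text{or}\qquad
 2\alpha q-8+O(n^{-1}),
\]
according as zero, one or two endpoints of $e$ are leaves. In every case
$\omega\le\alpha$, so $1-\ell'(\eta)\omega\ge1-\alpha/4\ge1/8$.

We prove (i) by downward induction on $v_G$. If $v_G\ge20$, then $e_G\ge10$ and
Lemma~\ref{lem:crude}(ii) applies. Let $4\le v_G<20$, and assume (i) for graphs
with more vertices. By (a)--(c), equation \eqref{eq:recursion} reduces to
\[
 m(G)=\ell'(\eta)\,\omega\,m(G)+O(n^{-2}).
\]
Hence $m(G)=O(n^{-2})$. Only finitely many isomorphism classes enter each step, so
this proves (i). Part (ii) follows from (a)--(c) and (i), since $v_G+d-1\ge4$.
\end{proof}

\section{Proof of Proposition~\ref{prop:mean}}\label{sec:mean-proof}

By Lemma~\ref{lem:sharp}, only the first two moments of $U_e$ matter in
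\eqref{eq:L-taylor}. Both are determined by the covariance of two adjacent edges.

\begin{proof}
Write $\simeq$ for equality up to $O(n^{-2})$. Put $m=\E_y[Y_{12}Y_{13}]$, which
is $O(n^{-1})$, and
\[
 U=U_{12}=\alpha(qA_1+qA_2+A_{12})-8A_0,
\]
where
\[
 A_i=\frac1n\sum_{k\ge3}Y_{ik}\quad(i=1,2),\qquad
 A_{12}=\frac1n\sum_{k\ge3}Y_{1k}Y_{2k},\qquad
 A_0=\frac1N\sum_{f\ne\{1,2\}}Y_f.
\]
Consider the product of $A_0$ with any of these four sums. Each of its terms has
at least three indices, and its terms of defect zero cover at least four vertices.
So its mean is $O(n^{-2})$, by (a) and (b) of Section~\ref{sec:sharp-proof} and
Lemma~\ref{lem:sharp}(i). In the other products we separate distinct indices from
equal ones. By \eqref{eq:square} and Lemmas~\ref{lem:crude}(i)
and~\ref{lem:sharp}(i),
\begin{align*}
 \E_yA_1^2=\E_yA_2^2&\simeq m+\nu/n,\\
 \E_yA_{12}^2&\simeq\E_y[Y_{13}Y_{23}Y_{14}Y_{24}]+n^{-1}\E_y[Y_{13}^2Y_{23}^2]
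   \simeq\nu^2/n,\\
 \E_y[A_1A_2]&\simeq\E_y[Y_{13}Y_{24}]+m/n\simeq0,\\
 \E_y[A_1A_{12}]=\E_y[A_2A_{12}]&\simeq\E_y[Y_{13}Y_{14}Y_{24}]
   +n^{-1}\E_y[Y_{13}^2Y_{23}]\simeq0.
\end{align*}
By symmetry $\E_y[UY_{13}]=\frac n{n-2}\E_y[UA_1]$. It follows that
\begin{equation}\label{eq:U-moments}
 \E_yU\simeq\alpha m,\qquad
 \E_y[UY_{13}]\simeq\alpha q\Bigl(m+\frac\nu n\Bigr),\qquad
 \E_yU^2\simeq2\alpha^2q^2\Bigl(m+\frac\nu n\Bigr)+\frac{\alpha^2\nu^2}n.
\end{equation}

Apply \eqref{eq:recursion} to $G=\{12,13\}$. The terms with $d=2,3$ are negligible
by Lemma~\ref{lem:sharp}(ii), and $\ell'(\eta)=\nu+O(n^{-1})$ by
\eqref{eq:ell-eta}. Thus $m\simeq\alpha q\nu(m+\nu/n)$. Since
$\alpha q\nu\le7/8$, this gives
\begin{equation}\label{eq:m}
 m\simeq\frac{\alpha q\nu^2}{n(1-\alpha q\nu)},\qquad
 m+\frac\nu n\simeq\frac\nu{n(1-\alpha q\nu)}.
\end{equation}

Lemma~\ref{lem:sharp}(ii) with $G=\{12\}$ gives $\E_yU^3\simeq0$. Taking
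expectations in \eqref{eq:L-taylor} therefore yields
$q\simeq\ell(\eta)+\ell'(\eta)\E_yU+\frac12\ell''(\eta)\E_yU^2$. Expand $\logit$
at $\ell(\eta)$, using \eqref{eq:ell-eta} and $\ell''/\ell'=1-2\ell$, to get
\[
 \logit q\simeq\eta+\E_yU+\frac{1-2q}2\,\E_yU^2.
\]
Insert \eqref{eq:eta}, \eqref{eq:U-moments} and \eqref{eq:m}. Since
$q\nu+q^2(1-2q)=q^2(2-3q)$, the result is
\[
 8(q-y)\simeq h+\alpha q^2-\logit q+\frac{g_\alpha(q)}n.
\]
Finally $h=h_c+\gamma/n$, $\alpha=\alpha_c+\lambda/n$ and
$g_\alpha=g_{\alpha_c}+O(n^{-1})$, so the right side is $\phi_n(q)+O(n^{-2})$.
\end{proof}

\section{Proof of Proposition~\ref{prop:subgraph}}\label{sec:subgraph-proof}

We prove the bound under $\PP_y$ and then average over $y$.

\begin{proof}
Substituting $X_e=q+Y_e$ writes $t_H-q^{e_H}$ as a bounded linear combination of
averages $\overline Y_G$, where $G$ ranges over the nonempty sets of edges of $H$
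and $\overline Y_G$ is the average of $Y_{G'}$ over all copies $G'$ of $G$ on
$[n]$. Now $\E_y\overline Y_G^2$ is the mean of $\E_y[Y_{G'}Y_{G''}]$ over two
independent uniform copies. If they are vertex-disjoint, this expectation is
$O(n^{-2})$ by Lemma~\ref{lem:sharp}(i). They share exactly one vertex with
probability $O(n^{-1})$, and then the expectation is $O(n^{-1})$ by
Lemma~\ref{lem:crude}(i). They share more vertices with probability $O(n^{-2})$.

Hence $\E_y(t_H-q^{e_H})^2=O(n^{-2})$. Taking a single edge for $H$ gives
$\E_y(Q-q)^2=O(n^{-2})$, so $\E_y(t_H-Q^{e_H})^2=O(n^{-2})$ for $y\in[-1,2]$.
Integrate against $p(y)\dd y$. The other values of $y$ contribute at most
$\PP(|\zeta|>\sqrt{8N})\le1/(8N)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:density}}\label{sec:density-proof}

We transfer (A) and (B) to the logarithmic derivative of the smoothed density and
integrate.

\begin{proof}
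Put $\varepsilon=r/\sqrt{8N}=O(\delta)$ and
\[
 W=r(\widetilde Q-u)=r(Q-u)+\varepsilon\zeta.
\]
Let $p_n$ be the density of $W$, and $\rho_n=p_n'/p_n$. With $y=u+w/r$,
\eqref{eq:score} gives $\rho_n(w)=8N(q_y-y)/r$. Equivalently, $q_y=u+w'/r$, where
$w'=w+\varepsilon^2\rho_n(w)$. Since $1/r\le\delta$, Proposition~\ref{prop:mean}
yields
\begin{equation}\label{eq:implicit}
 \rho_n(w)=b_n(w')+O(\delta)\qquad\text{if }y\in[-1,2].
\end{equation}

\smallskip\noindent\textbf{The logarithmic derivative.}
We first show that
\begin{equation}\label{eq:rho-tail}
 \sgn(w)\,\rho_n(w)\le-1\qquad\text{for }|w|\ge R+1.
\end{equation}
Let $w\ge R+1$; the other sign is treated in the same way. If $y>2$, then
$\rho_n(w)\le-8N/r$. If $y\le2$ and $\rho_n(w)>-1$, then $w'\ge R$, so (B) and
\eqref{eq:implicit} give $\rho_n(w)\le-2+O(\delta)$, a contradiction.

Next let $|w|\le\log n$. By \eqref{eq:implicit} and the mean value theorem,
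$\{1-\varepsilon^2b_n'(\xi)\}\rho_n(w)=b_n(w)+O(\delta)$ for some $\xi$. We have
$b_n'\le C$ by \eqref{eq:phi-prime}, and $b_n(w)=O(\log^3n)$ by (A). Hence
$\rho_n(w)=O(\log^3n)$ and $w'-w=O(\delta^2\log^3n)$. As $b$ is a polynomial,
applying (A) at $w'$ in \eqref{eq:implicit} gives
\begin{equation}\label{eq:rho-local}
 \rho_n(w)=b(w)+\delta\{\kappa w^k+O(1+|w|^{k-1})\},\qquad|w|\le\log n.
\end{equation}

\smallskip\noindent\textbf{Moments and the upper bound.}
Put $\tilde p_n=p_n/p_n(0)$ and $\tilde\pi=\pi/\pi(0)$. By \eqref{eq:rho-tail} and
\eqref{eq:rho-local}, $\tilde p_n(w)\le C\ee^{-|w|}$, and the same bound holds for
$\tilde\pi$. We claim that
$|\tilde p_n(w)-\tilde\pi(w)|\le C\delta\ee^{-|w|/2}$ for all $w$. For
$|w|\le\log n$ this holds because the logarithms differ by $O(\delta(1+|w|^5))$.
For $|w|>\log n$ it holds because $\ee^{-|w|/2}\le\delta$. Integrating the claim
gives $1/p_n(0)=1/\pi(0)+O(\delta)$, and so
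\begin{equation}\label{eq:local-limit}
 |p_n(w)-\pi(w)|\le C\delta\,\ee^{-|w|/2},\qquad w\in\R.
\end{equation}
Thus $\dW(W,Z)\le C\delta$, and $\E W^j=\E Z^j+O(\delta)$ for $j\le4$. Since
$W-r(Q-u)=\varepsilon\zeta$ is centered and independent of $Q$, and $\E Z=0$, all
assertions of the lemma follow except the lower bound.

\smallskip\noindent\textbf{The lower bound.}
Choose a fixed bounded interval, far enough from the origin that on it the braces
in \eqref{eq:rho-local} have the sign of $\kappa$ and modulus at least one. Let
$f\ge0$ be smooth, nonzero and supported in this interval, and put $\psi=f'+bf$.
Integration by parts gives $\E\psi(Z)=0$ and $\E[f'(W)+\rho_n(W)f(W)]=0$. Hence,
by \eqref{eq:rho-local} and \eqref{eq:local-limit},
\[
 |\E\psi(W)|=\bigl|\E\bigl[(b-\rho_n)(W)f(W)\bigr]\bigr|
 \ge\delta\,\E f(W)\ge c\delta.
\]
By Taylor's formula, $|\E\psi(W)-\E\psi(r(Q-u))|\le\varepsilon^2\sup|\psi''|
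=O(\delta^2)$. Since $\psi$ is a fixed Lipschitz function, we conclude that
$\dW(r(Q-u),Z)\ge c\delta$.
\end{proof}

\end{document}
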